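\documentclass{siamltex}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Sharp Bounds for On-Line Difference Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A player sees $n$ distinct values in random order and selects low/high
pairs on-line, earning the difference in rank of each pair. Kao and Tate
showed that the optimal expected profit is at least $n-14.48$ when one
pair is allowed, and is $n^2/8-\Theta(n\log n)$ when the number of pairs
is unlimited.

First, we find the best possible constant for one pair. The optimal
profit is at least $n+1-c_2$ for every $n\ge2$, and it equals
$n+1-c_2+o(1)$. Here $c_2$ is given by a differential equation, and
$9.020<c_2<9.027$. We characterize the best constant for every fixed
number of pairs in the same way.

Second, we allow at most $k$ pairs and determine the optimal on-line and
off-line profits, for all $k$ and $n$, to within a constant per pair. This
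includes the logarithmic term of the on-line profit, whose coefficient
is halved as $k$ approaches $n/4$. The same analysis shows that
the least expected sum of ranks of $m$ secretaries tends to a limit
$m^2/2+m\ln m+O(m)$. This sharpens a bound of Ajtai, Megiddo, and Waarts.
\end{abstract}

\section{Introduction}
We study the on-line difference maximization problem of Kao and
Tate~\cite{KT}. A player is shown $n$ items whose \emph{final ranks}
$r_1,\dots,r_n$ form a uniformly random permutation of $\{1,\dots,n\}$.
At step $i$ the player learns only the rank $x_i$ of item $i$ among the
first $i$ items, and must select or discard that item at once. The $x_i$
are independent, $x_i$ is uniform on $\{1,\dots,i\}$, and
\begin{equation}\label{eq:rank}
E[r_i\mid x_1,\dots,x_i]=(n+1)Z_i,\qquad\text{where } Z_i=\frac{x_i}{i+1};
\end{equation}
see \cite[Appendix A]{KT}. Selections alternate between \emph{low} and
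\emph{high}, like purchases and sales of one asset. Selections at steps
$\ell_1<h_1<\dots<\ell_j<h_j$ earn the \emph{profit}
$\sum_s(r_{h_s}-r_{\ell_s})$. We write $P(n,k)$ for the optimal expected
on-line profit with at most $k$ pairs, $P^=(n,k)$ for the optimum with
exactly $k$ pairs, and $P_{\rm off}(n,k)$ for the expected profit of an
optimal off-line player with at most $k$ pairs.

Kao and Tate gave optimal strategies for the two extreme games.
\begin{itemize}
\item For a single pair they proved $P(n,1)\ge n-14.48$. They did so by
analyzing a weaker strategy that makes one selection in each half of the
input.
\item For unlimited $k$ they computed the profits exactly. The on-line
profit is $\frac18n^2-\frac18n\ln n+O(n)$, and the off-line profit is
$\frac16(n^2-1)$.
\end{itemize}
This leaves open the true constant in the first game, and all the
values of $k$ between the extremes.

Our main tool is an exact reduction to a secretary problem. Let $S(n,m)$
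be the least expected sum of the final ranks of $m$ items selected
on-line. Chow et al.~\cite{CMRS} proved that $S(n,1)$ increases to
$3.8695\ldots$. Dynamic programs for general $m$ are known \cite{GMZ,NS},
and Goldenshluger, Malinovsky, and Zeevi~\cite{GMZ} evaluate them
numerically for finite $n$. The best general bound that we know is
$S(n,m)\le m^2/2+O(m^{3/2}\log m)$ for $m\ge2$, due to Ajtai, Megiddo, and
Waarts~\cite{AMW}.

If the player instead sees independent uniform values, the on-line
optimum differs from the off-line optimum by $\Theta(\log n)$. This was
shown by Lueker~\cite{Lueker} and Bray~\cite{Bray}. Bray's upper and lower
bounds have different leading constants, and we will need the exact one.
Repeated trading with random prices has also been studied, with
multiplicative guarantees in \cite{CCD} and regret bounds in \cite{AKK}.
Those papers concern observed prices rather than ranks.

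In \S\ref{sec:single} we settle the single pair game. The profit exceeds
$n-8.027$ for every $n\ge2$, and it is less than $n-8.020$ for all large
$n$. In \S\ref{sec:multiple} we prove, uniformly for $1\le k\le n/4$, that
\begin{equation}\label{eq:main}
P(n,k)=kn-2k^2-k\Bigl(1-\frac{2k}{n}\Bigr)
\Bigl[\ln k+\ln\Bigl(1+k\Bigl(1-\frac{4k}{n}\Bigr)^2\Bigr)\Bigr]+O(k).
\end{equation}
For $k=1$ this is the bound $n-O(1)$ of \cite{KT}. For $k=n/4$ it agrees
with the value of the unlimited game, so it settles larger $k$ as well.
The first logarithm is the cost of seeing only relative ranks, and the
second is the cost of having to ration the selections. We also find
$P_{\rm off}(n,k)$ to the same accuracy, which gives the competitive ratio
for every $k$. Throughout, $O(\cdot)$ hides an absolute constant unless we
say otherwise, and $y^+=\max(y,0)$.

\section{Single Low/High Selection}\label{sec:single}
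This section finds the best constant for one pair. The argument is the
same for any fixed number of pairs, so we give it in that generality.

Fix $a\in\{\frac12,1\}$. In the \emph{selection game} the player sees the
costs $Z_1,\dots,Z_N$ in order and selects at most $m$ of them. The player
pays each selected cost, and pays $a$ for each unused selection. We use two
functions.

\medskip
\begin{tabular}{cl}
$C_m(i)$: & the optimal expected cost when only items $i+1,\dots,N$ remain;\\
$D_a(N,m)$: & the optimal expected cost of the whole game, that is, $C_m(0)$.
\end{tabular}
\medskip

\begin{lemma}\label{lem:reduce}
For $m\le n$ we have $S(n,m)=(n+1)D_1(n,m)$. For $2k\le n$ we have
\[
P^=(n,k)=k(n+1)-S(n,2k),\qquad
P(n,k)=(n+1)\bigl(k-D_{1/2}(n-1,2k)\bigr).
\]
\end{lemma}

\begin{proof}
Since $Z_i<1$, an optimal player with $a=1$ uses all $m$ selections. The
first claim now follows from (\ref{eq:rank}).

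Given a low/high strategy, let $Z_i'=Z_i$ if an even number of selections
precede step $i$, and let $Z_i'=1-Z_i$ otherwise. The law of $Z_i$ is
symmetric about $\frac12$ and independent of the past. Hence $(Z_i')$ has
the same law as $(Z_i)$, and each sequence can be computed on-line from the
other. Conversely, any selection strategy can be run on $(Z'_i)$, with its
selections labeled low and high in turn. Low and high selections are
equal in number, so by (\ref{eq:rank}) the expected profit is
\[
(n+1)\,E\sum_{i\text{ selected}}\bigl(\tfrac12-Z_i'\bigr).
\]
This proves the formula for $P^=$.

When at most $k$ pairs are allowed, item $n$ is selected exactly when the
number of earlier selections is odd. That event is independent of $Z_n'$,
so item $n$ contributes zero to the expectation. The only constraint on
the first $n-1$ items is that at most $2k$ of them are selected. This
proves the formula for $P$.
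\qquad\end{proof}

Let $\{y\}$ denote the fractional part of $y$. For $y\ge0$, define
\begin{equation}\label{eq:phi}
\varphi(y)=\sum_{j\ge1}(y-j)^+=\frac{y(y-1)}2+\varepsilon(y),\qquad
\varepsilon(y)=\frac{\{y\}(1-\{y\})}2\in\Bigl[0,\frac18\Bigr].
\end{equation}
Then $E(\theta-Z_i)^+=\varphi((i+1)\theta)/(i(i+1))$ for $0\le\theta\le1$.
An optimal player with $m\ge1$ selections left takes item $i$ if
$Z_i<\theta=C_m(i)-C_{m-1}(i)$, and this threshold lies in $[0,a]$. Thus
\begin{equation}\label{eq:rec}
C_m(i-1)=C_m(i)-\frac{\varphi\bigl((i+1)(C_m(i)-C_{m-1}(i))\bigr)}{i(i+1)},
\end{equation}
with $C_m(N)=am$ and $C_0(i)=0$. Together with Lemma~\ref{lem:reduce},
this gives an optimal low/high strategy for every $k$.

We will compare this game with the \emph{uniform game}, whose costs
$W_1,W_2,\dots$ are independent and uniform on $[0,1]$. Let $U_\tau(m)$ be
its optimal expected cost with $\tau$ items and $m$ selections, and put
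\[
F_\tau(m)=\max_{0\le\theta\le a}\Bigl(\theta m-\frac{\tau\theta^2}2\Bigr)
=\frac{m^2-((m-a\tau)^+)^2}{2\tau}.
\]

\begin{lemma}\label{lem:basic}
We have $|C_m(i)-U_{N-i}(m)|\le m/(i+1)$. For $\tau\ge1$ we have
$F_\tau(m)\le U_\tau(m)\le 2m^2/\tau$.
\end{lemma}

\begin{proof}
Couple the games by setting $x_j=\lceil jW_j\rceil$. Both $W_j$ and $Z_j$
lie in $[(x_j-1)/j,x_j/j]$, so they differ by at most $1/j$. A player of
either game can simulate a player of the other, using private randomness if
necessary. This gives the first claim.

For $0\le\theta\le a$, the total cost in the uniform game is at least
$\theta m-\sum_j(\theta-W_j)^+$. Taking expectations gives $U_\tau(m)\ge F_\tau(m)$.
Next, $U_\tau(1)=U_{\tau-1}(1)-U_{\tau-1}(1)^2/2$, so
$U_\tau(1)\le2/(\tau+2)$ by induction. Assigning one selection to each of
$m$ blocks of $\lfloor\tau/m\rfloor$ items gives $U_\tau(m)\le2m^2/\tau$.
\qquad\end{proof}

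The next lemma adapts two known ideas: the differential equation method
of Mucci~\cite{Mucci}, and the monotonicity argument of Chow et
al.~\cite{CMRS}.

\begin{lemma}\label{lem:limit}
There is a unique sequence $f_0=0,f_1,f_2,\dots$ of functions on $[0,1)$
such that, for each $m\ge1$, the function $(1-t)f_m(t)$ is bounded and
\begin{equation}\label{eq:ode}
f_m'=\frac{\varphi\bigl(t(f_m-f_{m-1})\bigr)}{t^2},\qquad
f_m-f_{m-1}\ge f_1\ge\frac2{1-t}.
\end{equation}
Let $c_m=f_m(0)$. Then $ND_a(N,m)\to c_m$ as $N\to\infty$, for both values
of $a$. Moreover, $S(n,m)\le c_m$ for all $n\ge m$.
\end{lemma}

\begin{proof}
Since $\varphi$ vanishes on $[0,1]$, we read the right side of the
differential equation as $0$ at $t=0$. Let $f_m^N$ be the piecewise linear
function with $f_m^N(i/N)=NC_m(i)$. It is nondecreasing. At the points
$t=i/N$ with $0<i\le N-2$, Lemma~\ref{lem:basic} gives
\[
f_m^N(t)\le\frac{2m^2}{1-t}+\frac mt,\qquad
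f_1^N(t)\ge\frac1{2(1-t)}-\frac1t .
\]
By (\ref{eq:rec}), the slope of $f_m^N$ on $[t-\frac1N,t]$ is
\[
\frac{\varphi\bigl((t+\frac1N)(f^N_m(t)-f^N_{m-1}(t))\bigr)}{t(t+\frac1N)} .
\]
For each $m$, the values and slopes are therefore bounded on compact
subsets of $[0,1)$, uniformly in large $N$. By the Arzel\`a--Ascoli
theorem, every subsequence has a further subsequence along which all the
$f_m^N$ converge locally uniformly. The limits $f_m$ solve the
differential equation, and $(1-t)f_m$ is bounded.

A strategy for $m$ selections splits into a strategy for the first $m-1$
selections and a strategy for the last one. Hence $C_m\ge C_{m-1}+C_1$,
and so $f_m-f_{m-1}\ge f_1$. Also $f_1(t)\to\infty$ as $t\to1$, and
$f_1'\le f_1^2/2$ because $\varphi(y)\le y^2/2$. Integrating
$(1/f_1)'\ge-\frac12$ from $t$ to $1$ gives $f_1\ge2/(1-t)$.

For uniqueness, suppose that two such sequences first differ at index $m$.
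Solutions of the differential equation cannot meet, so we may assume that
their difference $e$ at this index is positive. The slope of $\varphi$ at
$y$ is at least $y-1$, and therefore $e'/e\ge2/(1-t)-1/t$. So $e$ grows at
least like $(1-t)^{-2}$ as $t\to1$, a contradiction. Uniqueness implies
that the whole sequence $f_m^N$ converges, and in particular
$ND_a(N,m)\to c_m$.

It remains to show that $S(n,m)\le S(n+1,m)$. Given $n$ items, insert a
fictitious largest item at a uniformly random position and simulate an
optimal strategy for $n+1$ items. Copy its selections of real items. In
addition, select every remaining real item once their number equals the
number of selections still owed. The resulting set is the simulated set,
except that the fictitious item, if it was selected, is replaced by a real
one. The sum of ranks does not increase.
\qquad\end{proof}

\begin{theorem}\label{thm:single}
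For every $k\ge1$ and $n\ge2k$,
\[
P(n,k)\ge P^=(n,k)\ge k(n+1)-c_{2k}.
\]
For fixed $k$, both profits equal $k(n+1)-c_{2k}+o(1)$ as $n\to\infty$, so
the constant $c_{2k}$ is best possible. For a single pair,
$9.020<c_2<9.027$.
\end{theorem}

\begin{proof}
Combine Lemmas \ref{lem:reduce} and~\ref{lem:limit}. The bounds on $c_2$
are proved in Appendix~\ref{app}.
\qquad\end{proof}

\section{Multiple Low/High Selection}\label{sec:multiple}
We now let the number $k$ of pairs depend on $n$ in an arbitrary way.

\subsection{Off-line Analysis}
A subsequence $z_1,\dots,z_{2j}$ is a \emph{$d$-zigzag with $j$ pairs} if
\[
z_2-z_1,\quad z_2-z_3,\quad z_4-z_3,\quad\dots,\quad z_{2j}-z_{2j-1}
\]
are all at least $d$. Its odd-numbered entries are its lows and its
even-numbered entries are its highs. Let $K_d$ be the largest number of
pairs in a $d$-zigzag of $r_1,\dots,r_n$. Let $X(\alpha,d)$ be the largest
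number of pairs in a zigzag whose lows are at most $\alpha$ and whose highs
are at least $\alpha+d$.

Up to end effects, $2K_d$ is the length of the longest $d$-alternating
subsequence. Its mean was found asymptotically by Pak and
Pemantle~\cite{PP} and exactly by Cai~\cite{Cai}. We derive the version we
need from the next lemma. Its proof uses the cancellation of smallest
oscillations that is familiar from rainflow counting and one-dimensional
persistence.

\begin{lemma}\label{lem:zigzag}
The best off-line profit with at most $k$ pairs is
$\sum_{d\ge1}\min(k,K_d)$. Also,
$\sum_{\alpha\in\mathbb Z}X(\alpha,d)=\sum_{e\ge d}K_e$ for every $d\ge1$.
\end{lemma}

\begin{proof}
Place sentinels $+\infty$ and $-\infty$ before and after the sequence. Call
a block of consecutive entries \emph{enclosed} if its values lie between
the values of its two neighbors. Suppose that a zigzag uses exactly one
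entry of an enclosed block, and uses it as a high. The larger neighbor is
not a sentinel, because a zigzag begins with a low. It is not in the
zigzag either, because it would be adjacent to a smaller high. So we may
move the high to that neighbor. In the same way, a low may be moved to the
smaller neighbor. Thus deleting an enclosed block preserves $K_d$ and
$X(\alpha,d)$, provided that no $d$-zigzag uses two of its entries.

Delete enclosed single entries until the sequence has the alternating form
$z_1<z_2>z_3<\dots<z_{2\nu}$. Now take two adjacent entries whose gap
$g_\nu$ is smallest. They form an enclosed block. Deleting them leaves an
alternating sequence with $\nu-1$ pairs and with all gaps at least
$g_\nu$, and it reduces the sum of the rises by exactly $g_\nu$. Repeating
this step defines $g_\nu\le\dots\le g_1$. The sequence with $j$ pairs has
profit $g_1+\dots+g_j$.

Fix $d$, and stop the process as soon as all gaps are at least $d$. The
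deletions so far preserve $K_d$ and $X(\alpha,d)$, so
$K_d=\#\{j:g_j\ge d\}$. The remaining sequence alternates and has no gap
smaller than $d$, so each upward passage across $[\alpha,\alpha+d]$ takes a
single step. A rise of size $g$ contains $(g-d+1)^+$ such intervals. Hence
\[
\sum_\alpha X(\alpha,d)=\sum_j(g_j-d+1)^+=\sum_{e\ge d}K_e .
\]

The same count shows that any $k$ or fewer pairs in the original sequence
earn at most $k(d-1)+\sum_\alpha X(\alpha,d)$. Put $g_j=0$ for $j>\nu$ and
take $d=g_{k+1}+1$. The bound becomes $g_1+\dots+g_k$, which is attained
and equals $\sum_d\min(k,K_d)$.
\qquad\end{proof}

\begin{theorem}\label{thm:off}
For $k\le n/3$ we have $P_{\rm off}(n,k)=kn-\frac32k^2+O(k)$. For
$k\ge n/3$ we have $P_{\rm off}(n,k)=\frac16n^2+O(n)$.
\end{theorem}

\begin{proof}
Let $1\le d\le n-1$, $s=n+1-d$, and $1\le\alpha<s$. There are $\alpha$
values that are at most $\alpha$ and $s-\alpha$ values that are at least
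$\alpha+d$. In the random order of these $s$ values, $X(\alpha,d)$ counts
the places where a small value is immediately followed by a large one. Its
mean is thus $\alpha(s-\alpha)/s$. Summing over $\alpha$ gives
$\sum_{e\ge d}EK_e=(s^2-1)/6$, and therefore
\[
EK_{n-j}=\mu_j=\frac{2j+1}6\qquad(1\le j\le n-1).
\]
For $k\le n/3$ we obtain $\sum_j\min(k,\mu_j)=kn-\frac32k^2-\frac16$.

Generate the permutation by giving the values independent uniform arrival
times. Only the $j$ smallest and the $j$ largest values can occur in an
$(n-j)$-zigzag. Deleting one value destroys at most one pair, since we can
discard it together with the worse of its neighbors in the zigzag. So
changing one arrival time changes $K_{n-j}$ by at most $1$. By the bounded
differences inequality~\cite{McD}, each one-sided deviation of $K_{n-j}$
from $\mu_j$ by at least $u$ has probability at most $e^{-u^2/j}$.
Consequently
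\[
0\le\min(k,\mu_j)-E\min(k,K_{n-j})\le\int_{|\mu_j-k|}^\infty e^{-u^2/j}\,du
\le\sqrt j\,e^{-(\mu_j-k)^2/j}.
\]
These bounds sum to $O(k)$ over $j\le6k$. They sum to $O(1)$ over $j>6k$,
where $\mu_j-k\ge j/6$. Lemma~\ref{lem:zigzag} now gives the first claim.
The second follows because $P_{\rm off}(n,k)$ is nondecreasing in $k$ and
is at most $\sum_j\mu_j=(n^2-1)/6$.
\qquad\end{proof}

\subsection{On-line Analysis for Uniform Costs}
We next estimate $U_N(m)$ to within $O(m/N)$. We begin with a bound that
is effective when the supply of selections is almost ample.

\begin{lemma}\label{lem:edge}
For $\tau\ge1$ and $m\ge0$,
$U_\tau(m)\le F_\tau(m)+1+(a-m/\tau)^+\sqrt\tau$.
\end{lemma}

\begin{proof}
Let $\theta=\min(m/\tau,a)$. Take $\tau$ independent Bernoulli($\theta$)
variables and condition on their sum $B$ being at most $m$. A binomial
variable is at most the ceiling of its mean with probability at least
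$\frac12$ \cite{KB}, so the conditioning event has probability at least
$\frac12$.

Let the player's decisions follow this conditioned law. That is, select
item $s$ if $W_s\le q_s$, where $q_s$ is the conditional probability of a
$1$ given the earlier decisions. Since $\sum_sEq_s=EB$, the expected cost is
\[
\sum_s\frac{Eq_s^2}2+aE(m-B)
=F_\tau(m)+(a-\theta)E(m-B)+\frac12\sum_sE(q_s-\theta)^2 .
\]
The conditioned law has relative entropy at most $\ln2$ with respect to
the product law. By the chain rule and Pinsker's inequality,
$\sum_sE(q_s-\theta)^2\le\frac12\ln2$. Finally, if $\theta<a$, then the
unconditioned sum has mean $m$ and variance at most $\tau/4$. Hence
$E(m-B)\le\sqrt\tau$ after conditioning.
\qquad\end{proof}

For $0\le x\le a$, define
\[
\lambda_N(x)=\tfrac12x(1-x)\ln\bigl(1+Nx(a-x)^2\bigr).
\]
The proof below starts from the strategy that selects with probability
equal to the number of selections left divided by the number of items
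left. This strategy, and a form of the identity (\ref{eq:step}), are used
by Bray~\cite{Bray}. What we add is the correct time at which to abandon
the strategy, and a matching lower bound.

\begin{lemma}\label{lem:uniform}
For $N\ge1$, $m\ge0$, and $p=m/N$,
\[
U_N(m)=F_N(m)+\lambda_N(\min(p,a))+O(p).
\]
\end{lemma}

\begin{proof}
The case $p=0$ is trivial, and the case $p\ge a$ follows from Lemmas
\ref{lem:basic} and~\ref{lem:edge}. Assume $0<p<a$, so that
$F_N(m)=m^2/(2N)$. Set
\[
\delta=a-p,\qquad T=\min\Bigl(N,\Bigl\lceil\frac2{p\delta^2}\Bigr\rceil\Bigr).
\]
Then $\lambda_N(p)=\frac12p(1-p)\ln(N/T)+O(p)$.

Index the steps by the number $\tau$ of items left. Let $m_\tau$ be the
number of selections left, and let $p_\tau=m_\tau/\tau$. A step with
threshold $q_\tau$ makes a selection with probability $q_\tau$ and has
expected cost $q_\tau^2/2$. For $\tau\ge2$, conditioning on the past and
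expanding gives
\begin{equation}\label{eq:step}
\frac{q_\tau^2}2+\frac{E[m_{\tau-1}^2\mid\text{past}]}{2(\tau-1)}
-\frac{m_\tau^2}{2\tau}
=\frac{\tau(q_\tau-p_\tau)^2+q_\tau(1-q_\tau)}{2(\tau-1)}.
\end{equation}

\emph{Upper bound.} Use $q_\tau=p_\tau$ while $\tau>T$, and play optimally
afterward. Up to time $T$ this is sampling without replacement, so
$Ep_\tau=p$ and $\operatorname{Var}m_T\le pT$. Summing (\ref{eq:step}) and
applying Jensen's inequality gives
\[
U_N(m)-\frac{m^2}{2N}\le\frac{p(1-p)}2\Bigl(1+\ln\frac NT\Bigr)
+E\Bigl[U_T(m_T)-\frac{m_T^2}{2T}\Bigr].
\]
If $p\le\frac14$, then $\delta\ge\frac14$ and $T\le33/p$. By
Lemma~\ref{lem:basic}, the last term is at most $2(p^2T+p)=O(p)$. If
$p>\frac14$, then $\delta^2T\le9$. By Lemma~\ref{lem:edge}, the last term
is at most $1+\sqrt T(\delta+E|p_T-p|)\le5=O(p)$.

\emph{Lower bound.} If $T=N$, it suffices to use $U_N(m)\ge F_N(m)$. So
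assume $T<N$, which gives $1/T\le p\delta^2/2$. Run an optimal threshold
strategy. Let $\sigma$ be the first time, that is, the largest $\tau$, at
which $\tau=T$ or $p_\tau\ge p+\delta/2$. Then
\[
p_\sigma\le p_{\sigma+1}(1+1/\sigma)\le p+\delta/2+1/T\le a,
\]
and hence $U_\sigma(m_\sigma)\ge m_\sigma^2/(2\sigma)$. Let $I_\tau$ be the
indicator of $\tau>\sigma$, and put
\[
e_\tau=I_\tau(p_\tau-q_\tau),\qquad Q=\sum_{\tau>T}Ee_\tau^2,\qquad
y_\tau=p_{\max(\tau,\sigma)} .
\]
Summing (\ref{eq:step}) up to the stopping time gives
\begin{equation}\label{eq:lower}
U_N(m)-\frac{m^2}{2N}\ge\frac Q2+
\sum_{\tau=T+1}^N\frac{E[I_\tau q_\tau(1-q_\tau)]}{2\tau}.
\end{equation}

We show that $y_\tau$ stays close to $p$ unless $Q$ is large. Let $\xi_s$
indicate a selection at time $s$. Since $p_{s-1}-p_s=(p_s-\xi_s)/(s-1)$,
for $\tau\ge T$ we have
\[
y_\tau-p=\sum_{s>\tau}\frac{e_s}{s-1}+M_\tau,\qquad
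M_\tau=\sum_{s>\tau}\frac{I_s(q_s-\xi_s)}{s-1},
\]
and $M_\tau$ is a sum of martingale differences. The Cauchy--Schwarz
inequality gives
\[
\sum_{s>\tau}\frac{E|e_s|}{s-1}\le\sqrt{2Q/\tau}.
\]
It follows that $E[I_sq_s]\le Ey_s+E|e_s|\le p+\sqrt{2Q/s}+E|e_s|$. Using
$2/\tau\le p$, we get
\[
EM_\tau^2\le\sum_{s>\tau}\frac{E[I_sq_s]}{(s-1)^2}
\le\frac{2p+3\sqrt{2Q/\tau}}\tau\le\frac{4(p+Q)}\tau .
\]
Therefore $E|y_\tau-p|\le4\sqrt{(p+Q)/\tau}$.

For every $\tau>T$,
\[
I_\tau q_\tau(1-q_\tau)\ge p(1-p)-|e_\tau|-\frac2\delta|y_\tau-p| .
\]
When $I_\tau=1$, this holds because $x(1-x)$ is $1$-Lipschitz on $[0,1]$.
When $I_\tau=0$, it holds because $y_\tau\ge p+\delta/2$. Substitute this
inequality into (\ref{eq:lower}). The two error terms contribute at most
\[
\frac12\sqrt{\frac QT}+\frac8\delta\sqrt{\frac{p+Q}T}
\le\frac{17}2\sqrt{p(p+Q)}\le\frac Q2+O(p).
\]
The terms $Q/2$ cancel, and we are left with
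$\frac12p(1-p)\ln(N/T)-O(p)$.
\qquad\end{proof}

\subsection{The Optimal On-Line Profit}
We now return to relative ranks. On the second half of the input they are
close enough to uniform costs. On the first half a fixed threshold turns
out to be nearly optimal, and its cost can be computed directly.

\begin{lemma}\label{lem:ranks}
For $1\le m\le N/2$ and $p=m/N$,
\[
D_a(N,m)=\frac{m^2}{2N}+\frac{p(1-p)}2
\Bigl[\ln m+\ln\bigl(1+m(a-p)^2\bigr)\Bigr]+O(p).
\]
\end{lemma}

\begin{proof}
Let $h=\lfloor N/2\rfloor$ and $\tau=N-h$. Suppose that $j\le m$
selections remain after step $h$. Put $x=j/\tau$ and $\bar x=\min(x,a)$,
so that $\bar x\le x\le2p$. By Lemmas \ref{lem:basic}
and~\ref{lem:uniform},
\[
C_j(h)=F_\tau(j)+\lambda_\tau(\bar x)+O(p).
\]

We first compare $\lambda_\tau(\bar x)$ with $\lambda_\tau(p)$. Let
$z=|\bar x-p|\sqrt{\tau/p}$ and $w(y)=\sqrt{\tau y}\,(a-y)$. Then
$|w(\bar x)-w(p)|\le z+pz\le2z$ and $w(\bar x)\le\sqrt{2\tau p}$. The
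function $\ln(1+w^2)$ is $1$-Lipschitz and is at most $w$. Hence
\[
|\lambda_\tau(\bar x)-\lambda_\tau(p)|
\le pz+\tfrac12|\bar x-p|\sqrt{2\tau p}\le2pz
\le\tfrac12\tau(\bar x-p)^2+2p .
\]
Next, because $p\le a$, the quantity
\[
F_\tau(j)-pj+\tfrac12\tau p^2=\tfrac12\tau\bigl[(x-p)^2-(x-\bar x)^2\bigr]
\]
lies between $\frac12\tau(\bar x-p)^2$ and $\frac12\tau(x-p)^2$. With
$A=\lambda_\tau(p)-\frac12\tau p^2$, we conclude that
\begin{equation}\label{eq:half}
A-O(p)\le C_j(h)-pj\le A+\frac{(j-p\tau)^2}\tau+O(p).
\end{equation}

A strategy that plays optimally after step $h$ has expected cost
\begin{equation}\label{eq:split}
pm-E\sum_{i\le h,\ i\text{ selected}}(p-Z_i)+E[C_j(h)-pj].
\end{equation}
By (\ref{eq:half}), this is at least $pm-G+A-O(p)$, where
$G=\sum_{i\le h}E(p-Z_i)^+$.

To match this bound, select every item $i\le h$ with $Z_i<p$, as long as
selections remain. Let $B=\#\{i\le h:Z_i<p\}$. This is a sum of independent
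indicators, and $|\Pr[Z_i<p]-p|\le\min(p,1/i)$. Hence
$|EB-ph|\le2+\ln m$ and $E(B-ph)^2=O(m)$. We have $j=(m-B)^+$, so
$|j-p\tau|\le|B-ph|$, and the quadratic term of (\ref{eq:half}) has mean
$O(p)$. Since $ph\le m/2$, running out of selections reduces the expected
sum in (\ref{eq:split}) by at most
\[
pE(B-m)^+\le\frac{pE(B-ph)^2}{2m}=O(p).
\]
Thus $D_a(N,m)=pm-G+A+O(p)$.

It remains to evaluate $G$. The terms with $i+1\le1/p$ vanish, so replacing
each of them by $p^2/2$ changes $G$ by $O(p)$. For the other terms,
(\ref{eq:phi}) gives
\[
E(p-Z_i)^+=\frac{p^2}2-\frac{p(1-p)}{2i}+O(i^{-2}).
\]
Therefore $G=\frac12hp^2-\frac12p(1-p)\ln m+O(p)$. The lemma follows,
because $pm-\frac12(h+\tau)p^2=m^2/(2N)$ and $m/2\le\tau p\le m$.
\qquad\end{proof}

\begin{theorem}\label{thm:multi}
Formula {\rm(\ref{eq:main})} holds for all $1\le k\le n/4$. For $k\ge n/4$,
\[
P(n,k)=\tfrac18n^2-\tfrac18n\ln n+O(n).
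\]
\end{theorem}

\begin{proof}
For $4k\le n-1$, apply Lemmas \ref{lem:reduce} and~\ref{lem:ranks} with
$a=\frac12$, $N=n-1$, and $m=2k$. We have
\[
\frac{(n+1)m^2}{2N}=2k^2+O(k),\qquad
\frac{(n+1)p(1-p)}2=k\Bigl(1-\frac{2k}n\Bigr)+O\Bigl(\frac kn\Bigr).
\]
The two logarithms in Lemma~\ref{lem:ranks} differ by $O(1)$ from those in
(\ref{eq:main}). This proves (\ref{eq:main}) in this range.

For the remaining cases we may assume $n\ge5$. At
$k=\lfloor(n-1)/4\rfloor$, formula (\ref{eq:main}) gives
$\frac18n^2-\frac18n\ln n+O(n)$. By \cite[\S3]{KT}, the optimal profit with
unlimited pairs has the same form. Since $P(n,k)$ is nondecreasing in $k$,
the second claim follows. It also gives (\ref{eq:main}) when $4k=n$.
\qquad\end{proof}

The formula shows how the two games of \cite{KT} are joined. If
$n/4-k=\Theta(n^\beta)$ with $\frac12\le\beta<1$, the logarithmic term is
asymptotic to $\frac\beta4n\ln n$. Once $k\ge n/4-O(\sqrt n)$, additional
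pairs are worth only $O(n)$ in total.

Dividing the estimates in Theorems \ref{thm:off} and~\ref{thm:multi} gives
the competitive ratio.

\begin{corollary}
With $\alpha=k/n$, uniformly in $k\ge1$,
\[
\frac{P_{\rm off}(n,k)}{P(n,k)}=O\Bigl(\frac{\log n}n\Bigr)+
\begin{cases}
(2-3\alpha)/(2-4\alpha)&\text{if }\alpha\le1/4,\\
8\alpha-12\alpha^2&\text{if }1/4\le\alpha\le1/3,\\
4/3&\text{if }\alpha\ge1/3.
\end{cases}
\]
\end{corollary}

The case $a=1$ gives the true second term in the sum-of-ranks bound of
\cite{AMW}, for every $n$ and $m$.

\begin{corollary}
For $1\le m<n$ and $v=m(n-m)/n$,
\[
S(n,m)=\frac{m(m+1)}2+v\ln v+O(v).
\]
In particular, $c_m=\frac12m^2+m\ln m+O(m)$.
\end{corollary}

\begin{proof}
For $m\le n/2$, use Lemmas \ref{lem:reduce} and~\ref{lem:ranks} with $a=1$,
noting that $m/2\le v\le m$. Exchanging selected and discarded items and
reversing the ranks shows that $S(n,m)-m(m+1)/2$ is unchanged when $m$ is
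replaced by $n-m$. The last claim follows by letting $n\to\infty$.
\qquad\end{proof}

\section{Conclusion}
Reflecting the input whenever the player holds a low selection turns
difference maximization into a secretary problem. This gave the best
constant for one pair, and for any fixed number of pairs. It also gave the
optimal profit for every $k$ and $n$, up to a constant per pair.

Two questions remain. We do not know whether $c_2$ has a product formula
like the one for $c_1$ in \cite{CMRS}. We also have not identified the
$O(k)$ term of (\ref{eq:main}) when $k$ grows with $n$.

\appendix
\section{Bounds on the Single Pair Constant}\label{app}
We prove that $9.020<c_2<9.027$. Put $u=tf_1$, $v=t(f_2-f_1)$, and
$\psi(y)=y+\varphi(y)$. By (\ref{eq:ode}),
\[
tu'=\psi(u),\qquad tv'=\psi(v)-\varphi(u).
\]
The function $u$ increases from $0$ to $\infty$, and $u\le v=O(u)$ by
Lemma~\ref{lem:limit}. As a function of $u$, then, $v$ is an increasing
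solution of
\begin{equation}\label{eq:uv}
\psi(u)\frac{dv}{du}=\psi(v)-\varphi(u).
\end{equation}

\emph{Bounds at $u=5$.} Let $\gamma=(1+\sqrt5)/2$ and $v_b=\gamma u+b$.
Using (\ref{eq:phi}) and $\gamma^2=\gamma+1$, we find
\[
\psi(u)\frac{d(v-v_b)}{du}=\psi(v)-\psi(v_b)+R_b,
\]
where
\[
R_b=\Bigl(\gamma b+\frac12\Bigr)u+\frac{b(b+1)}2
+\varepsilon(v_b)-\gamma^2\varepsilon(u).
\]
For $u\ge5$ we have $R_b\ge0.477-0.094-0.328>0$ when $b=-0.25$, and
$R_b\le-0.024-0.107+0.125<0$ when $b=-0.312$.

Suppose that $v>v_{-0.25}$ or $v<v_{-0.312}$ at $u=5$, and let $e>0$ be the
gap between $v$ and that line. The slope of $\psi$ on $[u,\infty)$ is at
least $u$, and $\psi(u)\le u(u+2)/2$. So $e$ stays positive and satisfies
$de/du\ge2e/(u+2)$ for $u\ge5$. It therefore grows quadratically, which
contradicts $v=O(u)$. Hence
\[
7.778\le v(5)\le7.841.
\]

\emph{From $u=5$ to $u=1$.} In the cell $j\le u\le j+1$, $l\le v\le l+1$,
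equation (\ref{eq:uv}) is linear. With $y=u-j/2$, its solutions are
\[
v=\frac l2-\frac j{2(l+1)}+
\begin{cases}
\dfrac{jy}{l-j}+Ay^{(l+1)/(j+1)}&\text{if }l>j,\\[2ex]
-\dfrac{j\,y\ln y}{j+1}+Ay&\text{if }l=j,
\end{cases}
\]
where $A$ is a constant. Solutions cannot cross, so we may follow a lower
curve and an upper curve through the cells. In each row of the table, $A$
is fixed by the point in the previous row, and the exit point is then
rounded outward. On the lower curve, $v$ is rounded down and $u$ is rounded
up. On the upper curve the directions are reversed. Each entry can be
checked by one substitution into the formula above.

\begin{center}
\begin{tabular}{c|c|c|c}
cell $(j,l)$&exit line&lower curve&upper curve\\ \hline
start&$u=5$&$v=7.7780$&$v=7.8410$\\
$(4,7)$&$v=7$&$u=4.5141$&$u=4.4846$\\
$(4,6)$&$u=4$&$v=6.1752$&$v=6.2099$\\
$(3,6)$&$v=6$&$u=3.8914$&$u=3.8715$\\
$(3,5)$&$v=5$&$u=3.2646$&$u=3.2517$\\
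$(3,4)$&$u=3$&$v=4.5726$&$v=4.5896$\\
$(2,4)$&$v=4$&$u=2.6432$&$u=2.6353$\\
$(2,3)$&$v=3$&$u=2.0164$&$u=2.0123$\\
$(2,2)$&$u=2$&$v=2.9731$&$v=2.9799$\\
$(1,2)$&$v=2$&$u=1.3795$&$u=1.3773$\\
$(1,1)$&$u=1$&$v=1.3860$&$v=1.3880$
\end{tabular}
\end{center}

\noindent Thus the value $v_*$ of $v$ at $u=1$ lies in $[1.386,1.388]$.

\emph{Below $u=1$.} Here $\varphi(u)=0$, so $f_1=c_1$ and $u=c_1t$. While
$v\ge1$ we have $tv'=2v-1$, and hence $2v-1=(2v_*-1)(c_1t)^2$. So $v=1$ at
the time $t_*=1/(c_1\sqrt{2v_*-1})$. Before that time, $f_2-f_1$ is
constant and equal to $1/t_*$. It follows that
\[
c_2=c_1\bigl(1+\sqrt{2v_*-1}\bigr).
\]
By Chow et al.~\cite{CMRS},
$c_1=\lim_nS(n,1)=\prod_{j\ge1}(1+2/j)^{1/(j+1)}=3.8695\ldots$. Therefore
\[
9.020<3.8694\,(1+\sqrt{1.772})<c_2<3.8696\,(1+\sqrt{1.776})<9.027 .
\]

\begin{thebibliography}{99}
\bibitem{AMW} {\sc M. Ajtai, N. Megiddo, and O. Waarts}, {\em Improved
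algorithms and analysis for secretary problems and generalizations}, SIAM
J. Discrete Math., 14 (2001), pp.~1--27.

\bibitem{AKK} {\sc J. Anunrojwong, A. Kumar, and R. Kumar}, {\em Trading
with the STARS: Algorithm design \& spectrum of fundamental limits for
trading with storage}, arXiv:2610.07285, 2026.

\bibitem{Bray} {\sc R.~L. Bray}, {\em Logarithmic regret in multisecretary
and online linear programs with continuous valuations}, arXiv:1912.08917.

\bibitem{Cai} {\sc T.~W. Cai}, {\em Average length of the longest
$k$-alternating subsequence}, arXiv:1502.01543, 2015.

\bibitem{CMRS} {\sc Y.~S. Chow, S. Moriguti, H. Robbins, and S.~M. Samuels},
{\em Optimal selection based on relative rank (the ``secretary problem'')},
Israel J. Math., 2 (1964), pp.~81--90.

\bibitem{CCD} {\sc J. Correa, A. Cristi, P. D\"utting, M. Hajiaghayi,
J. Olkowski, and K. Schewior}, {\em Trading prophets}, arXiv:2305.15566,
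2023.

\bibitem{GMZ} {\sc A. Goldenshluger, Y. Malinovsky, and A. Zeevi}, {\em A
unified approach for solving sequential selection problems},
arXiv:1901.04183, 2019.

\bibitem{KB} {\sc R. Kaas and J.~M. Buhrman}, {\em Mean, median and mode in
binomial distributions}, Statist. Neerlandica, 34 (1980), pp.~13--18.

\bibitem{KT} {\sc M.-Y. Kao and S.~R. Tate}, {\em On-line difference
maximization}, SIAM J. Discrete Math., 12 (1999), pp.~78--90;
arXiv:cs/0101024.

\bibitem{Lueker} {\sc G.~S. Lueker}, {\em Average-case analysis of off-line
and on-line knapsack problems}, J. Algorithms, 29 (1998), pp.~277--305.

\bibitem{McD} {\sc C. McDiarmid}, {\em On the method of bounded
differences}, in Surveys in Combinatorics, Cambridge University Press,
1989, pp.~148--188.

\bibitem{Mucci} {\sc A.~G. Mucci}, {\em Differential equations and optimal
choice problems}, Ann. Statist., 1 (1973), pp.~104--113.

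\bibitem{NS} {\sc M.~L. Nikolaev and G.~Yu. Sofronov}, {\em A multiple
optimal stopping rule for sums of independent random variables}, Discrete
Math. Appl., 17 (2007), pp.~463--473.

\bibitem{PP} {\sc I. Pak and R. Pemantle}, {\em On the longest
$k$-alternating subsequence}, arXiv:1406.5207, 2014.
\end{thebibliography}

\end{document}
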